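# A short proof of Bergman's theorem on commuting elements in 2-fir monoid rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman proved that if a monoid ring $DM$ is a 2-fir, then commuting is an equivalence relation on $M\setminus\{1\}$, and each class, with $1$ adjoined, is a directed union of infinite cyclic groups or of infinite cyclic monoids. His proof uses descent of projectivity and the Stallings–Swan theorem. We give a short elementary proof, directly from the definition of a 2-fir, which treats units and nonunits together. We also shorten the proofs of the two other new results announced in his abstract.

## 1. Introduction

Throughout, $D$ is a division ring and $DM$ is the monoid ring of a monoid $M$. We write $\mathbb N=\{0,1,2,\dots\}$.

A relation $uv=\sum_i u_iv_i=0$ between a row $u$ and a column $v$ is *trivial* if for each $i$ either $u_i=0$ or $v_i=0$. An invertible matrix $T$ *trivializes* it if $(uT)(T^{-1}v)=0$ is trivial. A nonzero ring is an *$n$-fir* if every relation with at most $n$ terms can be trivialized. This is equivalent to the definition by free ideals [3, Theorem 2.3.1].

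Our main goal is the following theorem. Numbering in [1] refers to the arXiv version.

**Theorem A** (Bergman [1, Theorem 40]). *Let $DM$ be a 2-fir. Then commuting is an equivalence relation on $M\setminus\{1\}$, and each class consists entirely of units or entirely of nonunits. With $1$ adjoined:*

1. *a class of units is a directed union of infinite cyclic groups, and is isomorphic to a subgroup of $\mathbb Q$;*
2. *a class of nonunits is a directed union of infinite cyclic monoids, and is isomorphic to the nonnegative part of a subgroup of $\mathbb Q$.*

**Previous work.** For groups, Theorem A follows from the theorem of Dicks and Menal [4] that the 2-generator subgroups of $M$ are free. That theorem rests on the Stallings–Swan theorem [6, 7].

For monoids, the only published proof I know is Bergman's. He also mentions related results in an unpublished thesis of Pitarch, which I have not seen. His proof [1, §§9–10] has four stages:

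- It develops a coset theory for division-closed submonoids $N$, and descends projectivity from $DM$ to $DN$ using flatness and Jøndrup's lemma.
- It classifies the division closure of two commuting elements, excluding rank two by means of a nonprojective ideal of $D[\mathbb Z^2]$.
- It proves transitivity for nonunits by extending a condition of Menal on equations $a=cad$.
- It proves transitivity for units by the Stallings–Swan theorem.

**What is new.** The proof in §2 uses none of these stages and quotes no theorem. Given $c\ne1$ and finitely many elements commuting with $c$, a single factorization $c-1=du$ produces a finite set of "cosets of $c$" that these elements permute. The transfer then maps the stabilizer of that set isomorphically onto a copy of $\mathbb N$ or $\mathbb Z$.

The tools are classical. Step 1 is a form of the usual computation with a derivation and a central element, and Step 3 adapts Schur's transfer. The induction that opens Step 1 also appears, for pairwise commuting elements, in [5, Lemma 4].

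Sections 3 and 4 are independent of §2 and of each other. They treat the other new results in the abstract of [1]. Theorem B is the graded semifir property of Cedó's example, where one short lemma replaces the monoid presentations and the case analysis for rigidity. Theorem C is the descent theorem, proved in a few lines and without the 2-fir hypothesis.

## 2. Proof of Theorem A

Let $R=DM$ be a 2-fir. Trivializing relations with one and two terms gives:

> **(F)** $R$ has no zero divisors. If $fR\cap gR\neq0$, then $(f,g)T=(d,0)$ for some $T\in \mathrm{GL}_2(R)$ and $d\in R$, and hence $fR+gR=dR$.

The following facts are known; part (b) is due to Menal (see [1, §2]).

**Lemma 1.**

(a) *$M$ is cancellative, and $g^n=1$ with $n\geq1$ implies $g=1$.*

(b) *If $aM\cap bM\ne\emptyset$, then $a\in bM$ or $b\in aM$.*

*Proof.* (a) Cancellation holds because $R$ has no zero divisors. An element $g$ of order $n>1$ would give zero divisors, since $(g-1)(1+g+\dots+g^{n-1})=0$.

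(b) Apply (F) to $(a,b)$. The second column of $T$ and the second row of $T^{-1}$ give $p,q,r,s\in R$ with
$$ap+bq=0,\qquad rp+sq=1 .$$
By the second equation, some $m$ in the support of $p$ or of $q$ has a left inverse in $M$. By cancellation, $m$ is a unit. If $m\in\operatorname{supp}p$, then $am\in\operatorname{supp}(ap)=\operatorname{supp}(bq)\subseteq bM$, so $a\in bM$. The other case is symmetric. ∎

Fix $c\in M\setminus\{1\}$, and let $C$ be its centralizer in $M$. Let $A$ be a finite subset of $C\setminus\{1\}$. In Steps 1–3 we show that $A\cup\{c\}$ lies in a submonoid of $C$ isomorphic to $\mathbb N$ or $\mathbb Z$.

### Step 1. A factorization of $c-1$

For each $a\in A$,
$$0\neq(a-1)(c-1)=(c-1)(a-1).$$
So $(a-1)R$ has nonzero intersection with every right ideal containing $c-1$. Adjoining the elements $a-1$ one at a time and using (F), we get
$$(c-1)R+\sum_{a\in A}(a-1)R=dR$$
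for some $d\ne0$. Write $c-1=du$ and $a-1=du_a$. Cancelling $d$ from $(c-1)(a-1)=(a-1)(c-1)$ gives
$$u(a-1)=u_a(c-1)\in R(c-1)\qquad(a\in A). \tag{1}$$
On the other hand,
$$u\notin R(c-1). \tag{2}$$
Indeed, $u=r(c-1)$ would give $c-1=dr(c-1)$, and so $dr=1$. But every element of $dR$ has coefficient sum $0$.

### Step 2. A finite invariant set

For $m,m'\in M$, write $m\sim m'$ if $mc^i=m'c^j$ for some $i,j\ge0$. This is an equivalence relation; put $X=M/{\sim}$. For $h\in C$, cancellation shows that $m\sim m'$ if and only if $mh\sim m'h$. Thus $C$ acts on $X$ from the right by injective maps, and $c$ acts trivially.

Let $DX$ be the $D$-space with basis $X$. The kernel of the natural linear map $R\to DX$ is $R(c-1)$. Indeed, $mc\sim m$, and conversely $mc^i=m'c^j$ gives
$$m-m'=m'(c^j-1)-m(c^i-1)\in R(c-1).$$
By (1) and (2), the image of $u$ in $DX$ is nonzero and is fixed by every $a\in A$. Its support is therefore a finite nonempty set $S\subseteq X$ with $Sa=S$ for all $a\in A$. So
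$$H=\{h\in C: Sh=S\}$$
is a submonoid of $C$ containing $A\cup\{c\}$.

Put $n=|S|$. For $h\in H$, the power $h^{n!}$ fixes $S$ pointwise, so $mh^{n!}\sim m$ for some $m\in M$. Cancelling $m$, we get
$$h^{n!}c^i=c^j\quad\text{for some } i,j\ge0. \tag{3}$$

### Step 3. The transfer

If $mc^i=m'c^j$, put $[m:m']=j-i$. This is well defined by Lemma 1(a). For equivalent elements $m,m',m''$ and $h\in C$,
$$[m:m'']=[m:m']+[m':m''],\qquad [mh:m'h]=[m:m'].$$
Choose a representative $m_s\in M$ of each class $s\in S$, and define
$$\nu:H\to\mathbb Z,\qquad \nu(h)=\sum_{s\in S}[m_sh:m_{sh}].$$
Then $\nu(c)=n$. Summing the identity
$$[m_sgh:m_{sgh}]=[m_sg:m_{sg}]+[m_{sg}h:m_{sgh}]$$
over $s\in S$ gives $\nu(gh)=\nu(g)+\nu(h)$.

If $\nu(h)=0$, then applying $\nu$ to (3) gives $i=j$. Hence $h^{n!}=1$, and so $h=1$.

Now let $g,h\in H$. By (3), both $gM$ and $hM$ contain all large powers of $c$. By Lemma 1(b), after possibly interchanging $g$ and $h$, we have $h=gk$ with $k\in M$. Here $k\in C$, because $gkc=cgk=gck$. Also $Sk=Sgk=Sh=S$. Thus $k\in H$, and $\nu(h)-\nu(g)=\nu(k)$.

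It follows that $\nu$ is injective, and that for any $p,q\in\nu(H)$ one of $\pm(p-q)$ lies in $\nu(H)$. Recall that $\nu(H)$ contains $n>0$. There are two cases.

- If $\nu(H)$ contains a negative number, it is a submonoid of $\mathbb Z$ with elements of both signs. It is then a nonzero subgroup, so $H\cong\mathbb Z$.
- Otherwise $\nu(H)\subseteq\mathbb N$ is closed under nonnegative differences. It is then generated by its least positive element, so $H\cong\mathbb N$.

### Step 4. Conclusion

Consider the submonoids of $C$ that contain $c$ and are isomorphic to $\mathbb N$ or $\mathbb Z$. Each is finitely generated, and every finite subset of $C$ lies in one of them. So they form a directed family with union $C$. In particular, $C$ is commutative. Since $c\neq1$ was arbitrary, commuting is an equivalence relation on $M\setminus\{1\}$, and the class of $c$ is $C\setminus\{1\}$.

If $C$ contains a unit $a\neq1$ of $M$, then $a^{-1}\in C$. The members of the family containing $a$ and $a^{-1}$ are infinite cyclic groups, and their union is $C$. If $C$ contains no such unit, every member is an infinite cyclic monoid.

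Finally, each member has a unique homomorphism to $\mathbb Q$ sending $c$ to $1$. It is injective, with image $\frac1k\mathbb Z$ or $\frac1k\mathbb N$ for some $k\geq1$. By uniqueness these maps are compatible. They identify $C$ with a subgroup of $\mathbb Q$ in the first case, and with the nonnegative part of one in the second. This proves Theorem A. ∎

## 3. Cedó's example is a graded semifir

Let $G$ be the free group on $x,y$. Put $z=x^{-1}y^{-1}xy$, so that $yxz=xy$. The automorphism
$$\sigma(x)=yx,\qquad\sigma(y)=yxy$$
fixes $z$, since $\sigma(yx)z=yxyxy=\sigma(xy)$.

Let $Z$ be either $\{z^k:k\in\mathbb N\}$ or $\{z^k:k\in\mathbb Z\}$, and let $P$ be the monoid generated by $x$, $y$ and $Z$. In this section
$$M=\bigcup_{n\ge0}\sigma^{-n}(P),\qquad R=DM .$$
The union is increasing, and $\sigma(M)=M$. The first choice of $Z$ gives Cedó's monoid [2], called $M_{(0)}$ in [1]. The second gives Bergman's variant $M_{(1)}$.

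**Theorem B.** *Let $h$ be a homomorphism from $G$ onto an infinite abelian group, and let $R_\alpha$ be the span of $M\cap h^{-1}(\alpha)$. Every relation*
$$\sum_i u_iv_i=0,\qquad u_i\in R_{\alpha_i},\quad v_i\in R_{\beta-\alpha_i},$$
*is trivialized by a product $T$ of elementary matrices, with $T_{ij}\in R_{\alpha_j-\alpha_i}$.*

For the groups $\mathbb Z^2$ and $\mathbb Z$, this gives Lemma 18 and Proposition 19 of [1]. The main saving is Lemma 2 below, which replaces the use of Lemmas 8, 9, 11 and 12 of [1]. The ring-theoretic part keeps Bergman's ideas: the golden-ratio degree, cancellation of a monomial, and division in $DZ$. It merges his two arguments into one minimal choice, in the manner of Cohn's weak algorithm [3, Chapter 2].

**Lemma 2.**

(a) *There is a set $W\subseteq M\setminus Z$ with $WM\subseteq W$ such that multiplication $Z\times W\to M\setminus Z$ is bijective.*

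(b) *If $a,b\in M$ and $aM\cap bM\neq\emptyset$, then $a\in bM$ or $b\in aM$.*

*Proof.* Call a word in the symbols $x,y,z,z^{-1}$ *clean* if the substitutions $z=x^{-1}y^{-1}xy$ and $z^{-1}=y^{-1}x^{-1}yx$ turn it into a freely reduced word. The four symbols then begin with four different letters. Hence an element of $G$ has at most one clean word.

Every $m\in P$ can be written as $z^ks_1\cdots s_r$ with $z^k\in Z$ and *syllables* $s_j\in xZ\cup yZ$. The image of a syllable under $\sigma$ has a clean word beginning with $x$ or $y$:
$$
\sigma(xz^l)=\begin{cases}xy\,z^{l-1}&l>0,\\ yx\,z^l&l\le0,\end{cases}
\qquad
\sigma(yz^l)=\begin{cases}yxy\,z^{l}&l\ge0,\\ yyx\,z^{l+1}&l<0.\end{cases}
\tag{4}
$$
Each of the four symbols ends in a positive letter, so nothing cancels when these words are concatenated. Thus the clean word of $\sigma(m)$ is $z^k$ followed by the words (4) for $s_1,\dots,s_r$.

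(a) In particular, $m$ determines $k$, and also determines whether $r=0$. So multiplication $Z\times(xP\cup yP)\to P\setminus Z$ is bijective. Take for $W$ the increasing union $\bigcup_n\sigma^{-n}(xP\cup yP)$.

(b) Let $m=aa'=bb'$. After applying a power of $\sigma$, we may assume that all four factors lie in $P$. Write $a'$ and $b'$ in syllables, with initial factors $z^p$ and $z^q$. The clean words of $\sigma(az^p)$ and $\sigma(bz^q)$ are initial segments of the clean word of $\sigma(m)$, each followed by $x$, by $y$, or by nothing. By symmetry, assume that the second is the first followed by a word $w$. Then
$$\sigma(a^{-1}b)=z^pwz^{-q}.$$

If $w$ is empty, then $a^{-1}b$ or its inverse lies in $Z$, and we are done. Otherwise $w$ begins with $x$ or $y$, and $w\in P$ by (4). It suffices to show that $wz^{-q}\in M$.

This is clear if $z^{-q}\in Z$. If not, then $Z=\{z^k:k\ge0\}$ and the last syllable of $bz^q$ has exponent $l\ge q>0$. By (4), $w=w'yz^j$ with $w'\in P$ and $j\ge q-1$. Since $\sigma(yz^{-1})=yyx$, we have $yz^{-1}\in M$. Hence
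$$wz^{-q}=w'(yz^{-1})z^{j-q+1}\in M.\qquad∎$$

*Proof of Theorem B.* Let $\tau=(1+\sqrt5)/2$, and define a homomorphism $\delta:G\to\mathbb R$ by $\delta(x)=1$ and $\delta(y)=\tau$. We need three facts.

- Since $\delta\sigma=\tau^2\delta$, the map $\delta$ is zero on $Z$ and positive on $M\setminus Z$.
- Since $\tau$ is irrational, $\ker\delta=[G,G]$. So $h$ factors through $\delta$.
- The image of $\ker h$ in $G/[G,G]=\mathbb Z^2$ is cyclic. So on each set $M\cap h^{-1}(\alpha)$, the map $\delta$ takes only finitely many values below any bound.

For $0\ne f\in R$, let $\deg f$ be the largest value of $\delta$ on $\operatorname{supp}f$, and let $\bar f$ be the component of $f$ of that degree. Put $K=DZ$, which is the Euclidean ring $D[z]$ or $D[z,z^{-1}]$. Let $L$ be the ideal spanned by $M\setminus Z$, so that $R=K\oplus L$.

A *move* replaces $v_i$ by $v_i+rv_j$ and $u_j$ by $u_j-u_ir$, where $i\neq j$ and $r\in R_{\alpha_j-\alpha_i}$. Among the relations reachable by moves, take those with the fewest nonzero $v_i$. Among these, choose one minimizing $\sum_{v_i\ne0}\deg v_i$; the first and third facts show that the minimum exists. We prove that this relation is trivial.

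By the second fact, a move is allowed whenever $r$ is $\delta$-homogeneous of degree $\deg v_i-\deg v_j$. Such a move cannot raise $\deg v_i$. By minimality it keeps $v_i$ nonzero and of the same degree. It therefore replaces $\bar v_i$ by $\bar v_i+r\bar v_j$ and gives another minimal relation. We use only moves of this kind.

Suppose the relation is not trivial. Among the indices with $u_i\neq0$ and $v_i\neq0$, let $J$ be the set where $\deg u_i+\deg v_i$ is largest. Then $\sum_{i\in J}\bar u_i\bar v_i=0$.

Choose $a$ in the union of the supports of these $\bar u_i$ with $aM$ maximal. By Lemma 2(b), each $b$ in that union satisfies either $b\in aM$ or $bM\cap aM=\emptyset$. Keep only the terms in $aM$ and cancel $a$. This gives a $\delta$-homogeneous relation
$$\sum_{i\in J}p_i\bar v_i=0 \tag{5}$$
in which each $p_i$ lies in $K$ or in $L$, and at least one lies in $K\setminus\{0\}$.

If $p_i,p_j\in K\setminus\{0\}$ with $i\ne j$, then $\deg v_i=\deg v_j$. So we may move with any $r\in K$, which replaces $p_j$ by $p_j-p_ir$ in (5). By Euclid's algorithm we may therefore assume that exactly one coefficient, say $p_1$, lies in $K\setminus\{0\}$, and that the others lie in $L$. Then $\bar v_1\in L$, since otherwise $p_1\bar v_1$ would be a nonzero element of $K\cap L$.

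By Lemma 2(a), $L\cong K\otimes_D DW$, and $DW$ is a right ideal of $R$. Left multiplication by $p_1$ is an injective endomorphism of the right $D$-space $K$, so it has a $D$-linear left inverse. Tensoring this inverse with $DW$ gives a right $R$-linear map $\theta:L\to L$. It preserves the $\delta$-grading and satisfies $\theta(p_1f)=f$ for $f\in L$. Applying $\theta$ to (5), we obtain
$$\bar v_1+\sum_{j\in J\setminus\{1\}}\theta(p_j)\bar v_j=0 .$$
The moves $v_1\mapsto v_1+\theta(p_j)v_j$ now make $v_1$ zero or lower its degree. This contradicts minimality. ∎

Like Bergman's result, Theorem B does not decide whether these rings are semifirs in the ungraded sense.

## 4. Division-closed submonoids

Let $M$ again be any monoid. A submonoid $N$ is *division-closed* if, whenever $ab$ and one of $a,b$ lie in $N$, so does the other. A ring is *left $n$-hereditary* if every left ideal generated by $n$ elements is projective.

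**Theorem C.** *If $DM$ is left $n$-hereditary and $N$ is a division-closed submonoid of $M$, then $DN$ is left $n$-hereditary.*

This contains Theorems 28(i) and 32 of [1], because an $n$-fir is left $n$-hereditary and a subring of a domain is a domain.

*Proof.* Let $a$ be a column of $n$ elements of any ring. The left ideal they generate is projective if and only if there is an $n\times n$ matrix $E$ with
$$Ea=a,\qquad rE=0\ \text{ for every row } r \text{ with } ra=0. \tag{6}$$
Indeed, (6) says that $ra\mapsto rE$ is a well-defined splitting of the surjection $r\mapsto ra$, and every splitting has this form.

The set $M\setminus N$ is closed under multiplication by $N$ on either side. So the projection $\pi:DM\to DN$ that deletes the terms outside $N$ is a map of $DN$-bimodules. Given a column $a$ over $DN$, choose $E$ satisfying (6) over $DM$. Then $\pi(E)a=\pi(Ea)=a$. Also $r\pi(E)=\pi(rE)=0$ for every row $r$ over $DN$ with $ra=0$. So $\pi(E)$ satisfies (6) over $DN$. ∎
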